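\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A short proof of the infinite dimension limit of the
sparse random block matrix model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Adjacency and Laplacian matrices of a random graph with
average connectivity $Z$, whose edges carry random rank-one projectors in
dimension $d$. Pernici and Cicuta proved that, as $d\to\infty$ at fixed
$Z/d$, their spectral distributions tend respectively to the effective
medium distribution and to the Marchenko-Pastur distribution.

We derive both limits from one induction on the order of the moments, based
on the removal of a single edge. The proof needs no enumeration of walks or
partitions, no estimate of resolvents and no martingale inequality.

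The same induction gives convergence in probability when $d$ and the number
of vertices grow together.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the sparse random block matrix ensemble of
Cicuta, Krausser, Milkus and Zaccone \cite{CKMZ}, a model for the Hessian
of a network of randomly oriented springs. One takes an Erd\H{o}s-R\'enyi
graph with $N$ vertices and average connectivity $Z$, and attaches to each
edge the projector on a random direction of $\mathbb{R}^d$.

Let first $N\to\infty$, and then $d\to\infty$ with $t=Z/d$ fixed. According
to a conjecture of \cite{CKMZ}, proved by Pernici and Cicuta \cite{PC}, the
moments of the Adjacency matrix tend to those of the effective medium
approximation \cite{SC}, and the moments of the Laplacian matrix to those
of a Marchenko-Pastur distribution \cite{MP}. For regular graphs, Parisi
had obtained the second limit by the cavity method \cite{Parisi}.

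We give a short proof of this theorem. The normalized trace of one diagonal
block of the $n$-th power of the matrix is a sum over the edges at that
vertex. Each term is a polynomial in quadratic forms of lower powers of the
matrix with that edge removed. If the block traces of order less than $n$
are close to constants, so are these quadratic forms, and hence so is the
block trace of order $n$. Thus one induction shows that the moments are
self-averaging and also computes them.

Sect.~II defines the ensemble and the two limiting distributions.
Sect.~III derives the identity for the removal of an edge, and Sect.~IV
proves the theorem. The Appendix compares the lowest moments with the tables
of \cite{PC}.

We know of two earlier methods of proof. The one in \cite{PC} reduces the
moments to walks on trees, discards the walks whose edges form a crossing
partition, decomposes the others into primitive walks, and sums them with
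the Narayana polynomials. The noncrossing partition transform shortens the
summation \cite{CP1,CP2}, but the first two steps remain. None of these
steps occurs here.

The other method is due to Dembczak-Ko{\l}odziejczyk and Lytova \cite{DL},
and is the closest to ours. They prove weak convergence in probability when
$d$ grows with $N$, for more general random vectors and also for very dense
graphs. They remove one edge and use the concentration of quadratic forms,
a classical device for sample covariance matrices \cite{MP,Yaskov}, which we
also borrow. They apply it to averaged resolvents. This requires martingale
bounds on the variances of full and partial traces, a stability argument
relating these traces, a uniqueness result for the limiting equation, and a
separate treatment of the Adjacency matrix. We apply it to powers, at one
vertex and before averaging, in the spirit of the cavity method. The
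equations are then triangular, and all those steps are replaced by the
induction and one elementary bound. We also obtain the convergence of all
the moments, which is the statement of \cite{PC} and does not follow from
weak convergence alone.

Notation. Expectations are written $\langle\,\cdot\,\rangle$. The trace is
$\Tr$ for $Nd\times Nd$ matrices and $\tr$ for smaller ones. For an
$Nd\times Nd$ matrix $B$, the symbol $B_{ij}$ denotes a $d\times d$ block.
The operator norm is $\|C\|$, and $\|C\|_2^2=\tr C^TC$.

\section{The ensemble and its two limiting distributions}

For $1\le i<j\le N$, let $\alpha_{ij}=\alpha_{ji}$ be $1$ with probability
$Z/N$ and $0$ otherwise, and let $a_{ij}=a_{ji}$ be uniform on the unit
sphere of $\mathbb{R}^d$. All these variables are independent. The
Adjacency matrix $A$ and the Laplacian matrix $L$ have the blocks
\[
A_{ij}=-L_{ij}=\alpha_{ij}\,a_{ij}a_{ij}^T\quad (i\ne j),\qquad
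A_{ii}=0,\qquad L_{ii}=\sum_{j\ne i}\alpha_{ij}\,a_{ij}a_{ij}^T .
\]
Throughout, $t>0$ is fixed, $Z=td$, and $N\ge\max(2,2Z)$. The last
condition is no restriction when the limit $N\to\infty$ is taken first.

The effective medium distribution $\rho_{EM}$ and the Marchenko-Pastur
distribution $\rho_{MP}$ are specified by their resolvents
$r(z)=\int (z-\lambda)^{-1}\rho(d\lambda)$, which behave as $1/z$ at
infinity and solve respectively
\begin{equation}
r^3+\frac{t-1}{z}\,r^2-r+\frac1z=0,\qquad\qquad 2z\,r^2+(t-2-z)\,r+1=0 .
\label{alg}
\end{equation}
The measure $\rho_{MP}$ has the density
$\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}/(4\pi\lambda)$ between
$\lambda_\pm=(\sqrt t\pm\sqrt2)^2$, plus an atom of mass $1-t/2$ at the
origin if $t<2$.

Eqs.~(\ref{alg}) can be rearranged as $zr=1+tr^2/(1-r^2)$ and
$zr=1+tr/(1-2r)$. With $x=1/z$ and $f=zr$, both read
\begin{equation}
f=1+t\sum_{k\ge1}s_k\,(xf)^k,\qquad
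s_k=\begin{cases}\big(1+(-1)^k\big)/2&\text{for }\rho_{EM},\\
2^{k-1}&\text{for }\rho_{MP}.\end{cases}
\label{sk}
\end{equation}
By the implicit function theorem there is a unique solution
$f=\sum_{n\ge0}m_nx^n$ analytic at $x=0$. Its coefficients are given by
\begin{equation}
m_0=1,\qquad
m_n=t\sum_{k=1}^n s_k\sum_{l_1+\dots+l_k=n-k}m_{l_1}\cdots m_{l_k},
\label{rec}
\end{equation}
where the $l_i$ are nonnegative integers. They grow at most exponentially.
A distribution with moments $m_n$ is therefore unique and compactly
supported, and its resolvent, equal to $f(1/z)/z$ for large $|z|$, solves
the corresponding Eq.~(\ref{alg}). Our task is to show that the spectral
moments tend to $m_n$.

\section{The moments and the removal of one edge}

Let $e_1,\dots,e_N$ be the standard basis of $\mathbb{R}^N$, and let
$U_{ij}$ be the $Nd\times2$ matrix with the orthonormal columns
$e_i\otimes a_{ij}$ and $e_j\otimes a_{ij}$. Both $A$ and $L$ have the form
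\[
M=\sum_{i<j}\alpha_{ij}H_{ij},\qquad H_{ij}=H_{ji}=U_{ij}SU_{ij}^T,
\]
with
\[
S=\begin{pmatrix}0&1\\1&0\end{pmatrix}\ \text{ for }M=A,\qquad
S=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}\ \text{ for }M=L .
\]
In each case $\|S\|\le2$, and $(S^k)_{11}$ is the number $s_k$ of
Eq.~(\ref{sk}). From now on the two matrices are treated together.

We study the random variables
\[
g_n=\frac1d\tr\,(M^n)_{11}.
\]
The law of $M$ is invariant under permutations of the vertices, so
$\langle g_n\rangle=\langle\Tr M^n\rangle/(Nd)$ is the $n$-th moment of the
averaged spectral distribution.

Let $M'=M-\alpha_{12}H_{12}$ be the matrix with the edge $(1,2)$ removed,
and put $a=a_{12}$, $U=U_{12}$. Then $M'$, $a$ and $\alpha_{12}$ are
independent. We have $M=M'$ on the event $\alpha_{12}=0$, whose probability
is at least $1/2$. Therefore
\begin{equation}
\langle F(M')\rangle\le2\,\langle F(M)\rangle
\qquad\text{for every measurable }F\ge0 .
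\label{cond}
\end{equation}
Define the symmetric $2\times2$ matrices
\[
Q_l=U^TM'^{\,l}\,U,\qquad\text{that is}\qquad
(Q_l)_{ij}=a^T(M'^{\,l})_{ij}\,a\quad(i,j=1,2).
\]
For $n\ge1$, let $Y_n$ be the $(1,1)$ entry of $SU^T(M'+USU^T)^{n-1}U$.
Expanding the power, and collecting the terms with $k-1$ factors $USU^T$,
we get
\begin{equation}
Y_n=\sum_{k=1}^n\ \sum_{l_1+\dots+l_k=n-k}
\big(SQ_{l_1}SQ_{l_2}\cdots SQ_{l_k}\big)_{11}.
\label{Y}
\end{equation}
Let $Y_n^{(j)}$ be the same quantity for the edge $(1,j)$. It has the law
of $Y_n$ and is independent of $\alpha_{1j}$.

Only the terms $\alpha_{1j}H_{1j}$ contribute to the first block row of
$M$. The first block row of $U$ is $(a,0)$, so
$\tr\,(H_{12}M^{n-1})_{11}=(SU^TM^{n-1}U)_{11}$, and this equals $Y_n$ when
$\alpha_{12}=1$. The same holds for every edge $(1,j)$, which gives the
exact identity
\begin{equation}
g_n=\frac1d\sum_{j=2}^N\alpha_{1j}\,Y_n^{(j)} .
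\label{id}
\end{equation}

We need only two averages on the sphere. For a fixed real symmetric
$d\times d$ matrix $C$,
\begin{equation}
\langle a^TCa\rangle=\frac1d\tr C,\qquad
\Big\langle\Big(a^TCa-\frac1d\tr C\Big)^2\Big\rangle
\le\frac{2}{d^2}\,\|C\|_2^2 .
\label{sph}
\end{equation}
They follow by diagonalizing $C$, since the components of $a$ satisfy
$\langle a_\mu^2\rangle=1/d$ and
$\langle a_\mu^2a_\nu^2\rangle=(1+2\delta_{\mu\nu})/(d(d+2))$.

\section{The limit $d\to\infty$ at fixed $Z/d$}

Eq.~(\ref{id}) is used twice. In Proposition 1 it bounds the moments, and
in Proposition 2 it gives their limits. Proposition 3 restates the result
in terms of spectral distributions.

\medskip
\textsl{Proposition 1}. For every even $p\ge2$ one has
$\langle g_p\rangle\le(p+60t)^p$. For every $n\ge1$,
$\langle Y_n^2\rangle$ is bounded uniformly in $N$ and $d$.

\medskip
\textsl{Proof of Proposition 1}. Since $p$ is even, $M^p$, $M'^{\,p}$ and
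$Q_p$ are positive semidefinite. Put $\Lambda=(\tr Q_p)^{1/p}$ and
$y=(4\langle g_p\rangle)^{1/p}$, which is finite because $M$ is bounded for
given $N$. By Eqs.~(\ref{sph}) and (\ref{cond}),
\[
\langle\Lambda^p\rangle
=\frac1d\big\langle\tr\,(M'^{\,p})_{11}+\tr\,(M'^{\,p})_{22}\big\rangle
\le y^p .
\]
Let $w\in\mathbb{R}^2$ be a unit vector and $0\le l\le p$. Jensen's
inequality for the spectral measure of $M'$ in the unit vector $Uw$ gives
$|w^TQ_lw|\le(w^TQ_pw)^{l/p}\le\Lambda^l$. Hence $\|Q_l\|\le\Lambda^l$,
and Eq.~(\ref{Y}) yields
\begin{equation}
|Y_n|\le\sum_{k=1}^n\binom{n-1}{k-1}2^k\Lambda^{n-k}=2\,(2+\Lambda)^{n-1}
\qquad(1\le n\le p).
\label{Yb}
\end{equation}
The $L^p$ norm of $2+\Lambda$ is at most $2+y$. Averaging Eq.~(\ref{id})
with $n=p$, we thus get
\[
y^p=4\langle g_p\rangle\le4t\,\langle|Y_p|\rangle\le8t\,(2+y)^{p-1}.
\]
If $y>p$, division by $y^{p-1}$ gives $y\le8t(1+2/p)^{p-1}\le8e^2t<60t$.
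So $y\le p+60t$ in all cases, which proves the first claim. For the second,
take $p=2n$ in Eq.~(\ref{Yb}) to obtain
$\langle Y_n^2\rangle\le4(2+2n+60t)^{2n-2}$. \hfill$\square$

\medskip
\textsl{Proposition 2}. Let $d\to\infty$, with any choice of
$N=N(d)\ge\max(2,2Z)$. Then $\langle|g_n-m_n|\rangle\to0$ for every
$n\ge0$.

\medskip
\textsl{Proof of Proposition 2}. We have $g_0=m_0=1$. Let $n\ge1$ and
assume the claim for all $l<n$. We first show that, with $I$ the
$2\times2$ identity,
\begin{equation}
Q_l\to m_lI\quad\text{in probability}\qquad(0\le l<n).
\label{Q}
\end{equation}
Put $B=M'^{\,l}$. One has
$\sum_{j=1}^N\|(M^l)_{j1}\|_2^2=\tr\,(M^{2l})_{11}=d\,g_{2l}$, and the
$N-1$ terms with $j\ne1$ have the same law. By Eq.~(\ref{cond}) and
Proposition 1,
\[
\langle\|B_{11}\|_2^2\rangle\le2d\,\langle g_{2l}\rangle=O(d),\qquad
\langle\|B_{21}\|_2^2\rangle\le\frac{2d}{N-1}\langle g_{2l}\rangle=O(d/N).
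\]
Recall that $a$ is independent of $B$. For the off-diagonal entry of $Q_l$
we get, since $N\ge2td\to\infty$,
\[
\langle(a^TB_{21}a)^2\rangle\le\langle|B_{21}a|^2\rangle
=\frac1d\langle\|B_{21}\|_2^2\rangle\to0 .
\]
For the entry $(Q_l)_{11}=a^TB_{11}a$, Eq.~(\ref{sph}), Eq.~(\ref{cond})
and the induction hypothesis give
\[
\Big\langle\Big(a^TB_{11}a-\frac1d\tr B_{11}\Big)^2\Big\rangle=O(1/d),
\qquad
\Big\langle\Big|\frac1d\tr B_{11}-m_l\Big|\Big\rangle
\le2\,\langle|g_l-m_l|\rangle\to0 .
\]
The entry $(Q_l)_{22}$ has the same law as $(Q_l)_{11}$. This proves
Eq.~(\ref{Q}).

By Eq.~(\ref{Y}), $Y_n$ is a fixed polynomial in the entries of
$Q_0,\dots,Q_{n-1}$. Its value at $Q_l=m_lI$ is $m_n/t$, by
$(S^k)_{11}=s_k$ and Eq.~(\ref{rec}). Hence $Y_n\to m_n/t$ in probability.
Since $\langle Y_n^2\rangle$ is bounded, also
$\langle|Y_n-m_n/t|\rangle\to0$. Finally, Eq.~(\ref{id}) and the
independence of $\alpha_{1j}$ and $Y_n^{(j)}$ give
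\[
\langle|g_n-m_n|\rangle\le
t\,\Big\langle\Big|Y_n-\frac{m_n}{t}\Big|\Big\rangle
+\frac{|m_n|}{t}\,
\Big\langle\Big|\frac1d\sum_{j=2}^N\alpha_{1j}-t\Big|\Big\rangle .
\]
The last term also tends to zero, because $d^{-1}\sum_j\alpha_{1j}$ has
mean $t(1-1/N)$ and variance at most $t/d$. \hfill$\square$

\medskip
\textsl{Remark}. The variables $Y_n^{(j)}$ for different $j$ are dependent,
but their correlations never enter. Each of them is close to the same
constant, so the triangle inequality suffices.

\medskip
To pass to distributions we use the method of moments in its usual form
\cite{Durrett}. If the moments of a sequence of probability measures on
$\mathbb{R}$ converge to numbers $b_n$, and $b_p^{1/p}=O(p)$ for even $p$,
then the sequence converges weakly to the unique probability measure with
moments $b_n$.

\medskip
\textsl{Proposition 3}. Let $\rho=\rho_{EM}$ if $M=A$, and $\rho=\rho_{MP}$
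if $M=L$.

(i) (The theorem of \cite{PC}.) For each $d$, the averaged spectral
distribution of $M$ has a limit $\rho_d$ as $N\to\infty$, and
$\rho_d\to\rho$ as $d\to\infty$ with $Z/d=t$. Both limits hold for all the
moments and weakly, hence also for the resolvents at every nonreal $z$. In
particular
\[
\lim_{d\to\infty}\ \lim_{N\to\infty}\frac1{Nd}\langle\Tr M^n\rangle=m_n
\qquad(n\ge0).
\]

(ii) If $d\to\infty$ with any $N=N(d)\ge\max(2,2Z)$, the empirical spectral
distribution of $M$ converges weakly to $\rho$ in probability.

\medskip
\textsl{Proof of Proposition 3}. (i) At fixed $d$, the moment
$\langle g_n\rangle$ is a rational function of $N$. Indeed, expand
$\langle\Tr M^n\rangle$ with $M=\frac12\sum_{i\ne j}\alpha_{ij}H_{ij}$, and
group the terms according to which of the $2n$ vertex labels coincide. A
group with $V$ distinct labels and $E$ distinct edges contributes
$N(N-1)\cdots(N-V+1)(Z/N)^E$ times a number independent of $N$. This
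rational function is bounded as $N\to\infty$, by Proposition 1 and
$\langle g_n\rangle^2\le\langle g_{2n}\rangle$, so it has a limit
$m_{n,d}$. As $m_{p,d}\le(p+60t)^p$ for even $p$, the method of moments
gives $\rho_d$.

For given $n$, choose $N(d)$ so large that
$|\langle g_n\rangle-m_{n,d}|\le1/d$. Proposition 2 then shows that
$m_{n,d}\to m_n$. By the method of moments $\rho_d$ converges to the
distribution with moments $m_n$, which is $\rho$ by Sect.~II.

(ii) The empirical moment $\Tr M^n/(Nd)$ is the mean of $N$ variables with
the law of $g_n$, so by Proposition 2 it tends to $m_n$ in $L^1$. Realize
the matrices on one probability space. Every subsequence has a further
subsequence along which all these moments converge almost surely, and there
the method of moments applies. \hfill$\square$

\medskip
\textsl{Remark}. Eq.~(\ref{rec}) is the relation between moments and free
cumulants \cite{NS}, the cumulants being $ts_k$. For the Adjacency matrix
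it is derived in \cite{CP1,CP2} from noncrossing partitions. Here it comes
from the expansion of the power in Eq.~(\ref{Y}).

\section{Conclusions}

The effective medium and Marchenko-Pastur limits of the sparse random block
ensemble both follow from the identity (\ref{id}), the variance of a
quadratic form on the sphere, and an induction on the order of the moment.

The two cases differ only in the numbers $(S^k)_{11}$. The proofs of
Propositions 1 and 2 apply to any real symmetric $S$ with $S_{11}=S_{22}$
and $\|S\|\le2$. For $S=I$ they give the limiting moments of the diagonal
block $L_{11}$, with generating function $f=1+txf/(1-xf)$. These are the
Narayana polynomials, which in \cite{PC} are an ingredient of the proof.

\appendix
\section{The lowest moments}

This check is not used in the proof. For the Laplacian matrix,
Eq.~(\ref{rec}) gives $m_1=t$ and
\begin{align*}
m_2&=t\,(m_1+2)=2t+t^2,\\
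m_3&=t\,(m_2+4m_1+4)=4t+6t^2+t^3,\\
m_4&=t\,(m_3+4m_2+2m_1^2+12m_1+8)=8t+24t^2+12t^3+t^4 .
\end{align*}
For the Adjacency matrix the odd moments vanish, $m_2=t$, and
\begin{align*}
m_4&=t\,(2m_2+1)=t+2t^2,\\
m_6&=t\,(2m_4+m_2^2+4m_2+1)=t+6t^2+5t^3,\\
m_8&=t\,(2m_6+2m_2m_4+4m_4+6m_2^2+6m_2+1)=t+12t^2+28t^3+14t^4 .
\end{align*}
These agree with the $d\to\infty$ limits of the moments listed in
Appendix B of \cite{PC}.

\end{document}
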